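\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Quantum gravity threshold from particle species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many arguments, from the decay of micro-black holes to dispersive sum rules, indicate that a large number $N$ of particle species lowers the threshold of quantum gravity. In flat four-dimensional space the quantitative bounds have relied on perturbation theory or on an infrared regulator. Working at leading order in $1/N$ and to all orders in $GN$, I derive a bound that needs neither. Unitarity, analyticity and crossing allow the partial waves with $J\ge3$ to stay below $(s/\Lambda^2)^J$ only if $cG\Lambda^2\le45$, where $c=N/60$, $N/40$, $N/10$ for massless complex scalars, Weyl fermions and vectors. Neutral resonances of spin up to two may have any mass and width. If gravity is instead modified by a non-local form factor of range $R$, then $R\ge(4cG/\pi)^{1/2}$, and this constant is the best possible.
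\end{abstract}

\section{Introduction}

The energy usually associated with quantum gravity is $G^{-1/2}=1.22\cdot10^{19}$ GeV, almost three orders of magnitude above the scale of grand unification, $E_{GUT}\simeq2\cdot10^{16}$ GeV. Scardigli \cite{Sca} proposed that the gap may be narrower already in four dimensions. He regarded a Planckian black hole as a metastable state, estimated from Hawking's law a width of $6\cdot10^{15}f_c$ GeV, where $f_c$ counts the decay channels, and argued that so broad a state could be present well below the Planck energy. The estimate uses thermodynamics where it is not under control, but it ties the threshold to the number of species. Later arguments based on loops and on black holes \cite{species} gave this link its present form, the species bound $GN\Lambda^2\lesssim1$.

Scattering theory has made the bound more precise. Han and Willenbrock \cite{HW} found the energy at which tree-level graviton exchange violates unitarity. This marks the end of perturbation theory only, because summing the matter loops restores unitarity \cite{Tom,HW}. The sum has poles on the physical sheet, which have been interpreted as the lightest black holes \cite{Cal}. Caron-Huot and Li \cite{CL} then derived the species bound from dispersive sum rules for one-loop graviton scattering, and proposed to identify the cutoff with the onset of high-spin scattering. Theirs is the work closest to the present one.

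Two questions remain. First, those sum rules integrate over the graviton pole in the momentum transfer, and in four dimensions the integral diverges logarithmically \cite{CMRS}. The divergence can be traded for a detector resolution \cite{Bel} or removed by reflecting walls \cite{Dong}, and a species bound is also known in anti-de Sitter space \cite{Belin}. I know of no bound in flat four-dimensional space that is both non-perturbative in $GN$ and free of an infrared scale. Second, it was left open in \cite{CL} whether the pathologies of the resummed propagator can be turned into a sharp bound.

Both questions are answered below for massless species at large $N$. The tools are established ones: positive moments of cross sections \cite{pos}, bounds on couplings from unitarity and an analytic multiplier \cite{dual}, and the causality condition of van Kampen and Wigner \cite{Wig}. What is new is their application to the graviton pole in the \emph{direct} channel, and the resulting inequalities (\ref{main}) and (\ref{sharp}).

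\section{Quantum gravity threshold from particle species}

In this section we bound the threshold using only general properties of the $S$-matrix, with no model of micro-black holes. We set $\hbar$ and the speed of light to one.

Take $N$ massless species $i=1,\dots,N$ of one kind: complex scalars, Weyl fermions or vectors. Other fields of these kinds may also be present. Let $i$ have helicity $\lambda/2$ and $\bar\imath$ helicity $-\lambda/2$, with $\lambda=0,1,2$ in the three cases. We send $N\to\infty$ at fixed $GN$, every two-body amplitude $\mathcal M$ being of order $1/N$. The normalized singlet state $N^{-1/2}\sum_i|i\bar\imath\rangle$ then has the finite elastic amplitude
\begin{equation}
A(s,t)=\lim\frac1{16\pi N}\sum_{i\ne j}\mathcal M(i\bar\imath\to j\bar\jmath)=\sum_{J\ge\lambda}(2J+1)\,a_J(s)\,d^J_{\lambda\lambda}(z),
\end{equation}
where $z=\cos\theta=1+2t/s$ and $s+t+u=0$. The terms $i=j$, which contain the Coulomb pole, are of relative order $1/N$ at any fixed infrared regulator, and so are the soft graviton factors. Hence $A$ does not depend on the regulator. Tree-level graviton exchange gives \cite{HW}
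\begin{equation}
a_2\simeq-cGs,\qquad c=\frac N{60},\ \frac N{40},\ \frac N{10}\quad\text{for }\lambda=0,1,2. \label{tree}
\end{equation}
We shall use the symmetrized amplitude
\begin{equation}
F(s,t)=A(s,t)+A(s,u)=\sum_J(2J+1)\,a_J(s)\,e_J(z), \label{pw}
\end{equation}
where $e_J(z)=d^J_{\lambda\lambda}(z)+d^J_{\lambda\lambda}(-z)$ is an even polynomial of degree at most $J$. For $J=2$ it equals $3z^2-1$, $2z^2-1$ and $(1+z^2)/2$ respectively, so that
\begin{equation}
e_2(1)-e_2(z)=\gamma(1-z^2),\qquad\gamma=3,\ 2,\ \tfrac12,\qquad20\gamma c=N. \label{gamma}
\end{equation}

Our assumptions on the limiting amplitude are the following.

(A) \emph{Unitarity and crossing.} The partial-wave series converge at physical angles, and $\Im a_J\ge|a_J|^2$ for $s>0$. In the crossed channels $A$ describes the elastic processes $ij\to ij$ and $i\bar\jmath\to i\bar\jmath$, with momentum transfer $s$. Their partial waves have non-negative imaginary parts, and the $d$-functions are bounded by one. The $u$-channel absorptive part $W$ of $F$ therefore obeys
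\begin{equation}
|W(u,s)|\le W(u,0)\equiv\sigma(u),\qquad-u\le s\le0, \label{W}
\end{equation}
and tends to $\sigma(u)$ as $s\to0^-$.

(B) \emph{Analyticity and growth.} The support of $\sigma$ begins at some $M^2>0$, whose value is left free. (Gravitational rescattering contributes $O(NG^2)$ to $W$ and disappears in the limit.) The function $F$ is real analytic apart from the cuts $s\ge0$, $t\ge M^2$, $u\ge M^2$. We need this only where $|s|<M^2$ or $-M^2<t\le0$. On large circles $F=o(|s|^4)$ at fixed $t\in(-M^2,0]$, and $F=o(|t|^4)$ at fixed $s\in(-M^2,0)$. Finally $\int\sigma\,u^{-5}du<\infty$. This allows two more powers of growth than is customary in gravitational sum rules.

(C) \emph{Einstein gravity at low energy.} Expand $F=\alpha(s)+\beta(s)\,tu+(tu)^2Q(s,t)$. As $s\to0$ in the cut plane, edges included, $s\beta(s)\to GN$, which is the graviton residue given by (\ref{tree}) and (\ref{gamma}). Moreover $Q$ has a finite limit, locally uniformly in $|t|<M^2$, as there is no massless exchange of spin greater than two.

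In an effective theory, the waves that the graviton does not reach begin at order $s^J$. We say that \emph{high spins are suppressed up to} $\Lambda$ if
\begin{equation}
|a_J(s)|\le(s/\Lambda^2)^J\qquad\text{for all }J\ge3,\quad0<s<\Lambda^2. \label{def}
\end{equation}
The largest such $\Lambda$ is our threshold. It is a version, for matter scattering, of the high-spin onset scale of \cite{CL}. The waves $J\le2$ may be strongly coupled and may contain any resonances, a spinless micro-black hole among them. We fix a finite $\Lambda$ for which (\ref{def}) holds and derive an upper bound on it.

\medskip
\emph{The crossed channel.} We first show that (\ref{def}) controls $\sigma$. Let $b_n(s)$ be the coefficient of $t^n$ in the Taylor series of $F$ at $t=0$, with $n\ge4$ even. By (C) it has a limit $b_n$ as $s\to0$. For small $s<0$ the fixed-$s$ dispersion relation gives
\begin{equation}
b_n(s)=\frac1\pi\int_{M^2}^\infty W(u,s)\left[\frac1{u^{n+1}}+\frac1{(u+s)^{n+1}}\right]du .
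\end{equation}
By (\ref{W}) and dominated convergence, $b_n=(2/\pi)\int\sigma\,u^{-n-1}du$.

For small $s>0$ we use (\ref{pw}) instead. The waves $J<n$ do not contribute. Markov's inequality gives $|e_J^{(n)}(1)|\le2J^{2n}$, so by (\ref{def}) the waves $J>n$ together contribute $O(s)$. The leading coefficient of $d^n_{\lambda\lambda}(z)$ is $2^{-n}\binom{2n}{n-\lambda}$, so the wave $J=n$ contributes $2(2n+1)\binom{2n}{n-\lambda}a_n/s^n$. Comparing the two limits,
\begin{equation}
\int_{M^2}^\infty\frac{\sigma(u)\,du}{u^{n+1}}\le\frac{\pi(2n+1)}{\Lambda^{2n}}\binom{2n}{n-\lambda}. \label{mom}
\end{equation}
The binomial is at most $4^n$, so any weight of $\sigma$ below $\Lambda^2/4$ would violate (\ref{mom}) at large $n$. For $n=4$ the binomial divided by $\gamma$ is $70/3$, $28$ or $56$. Therefore
\begin{equation}
M^2\ge\frac{\Lambda^2}4,\qquad\frac1\gamma\int_{M^2}^\infty\frac{\sigma(u)\,du}{u^5}\le\frac{504\pi}{\Lambda^8}. \label{cross}
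\end{equation}
The moment $n=2$, where the infrared divergence resides, will not be needed.

\medskip
\emph{An amplitude with positive weights.} Put
\begin{equation}
s_1=\frac{\Lambda^2}3,\qquad q^2=\frac{s_1}4,\qquad D(s)=\frac{s^2\,[F(s,0)-F(s,-q^2)]}{20\gamma\,q^2\,(s-q^2)}. \label{D}
\end{equation}
By (\ref{cross}), $q^2\le M^2/3$. There is no pole at $s=q^2$, because $F(s,-q^2)=F(s,q^2-s)$ and $F$ is analytic in $t$ near zero. Thus $D$ is analytic apart from the cuts $s\ge0$ and $s\le q^2-M^2$. It is $o(|s|^5)$ at infinity, and $D/s\to-cG$ as $s\to0$ by (C) and (\ref{gamma}). For $s>0$, with $z=1-2q^2/s$,
\begin{equation}
D=a_2+\sum_{J\ge3}w_Ja_J,\qquad w_J=\frac{2J+1}{5\gamma}\Delta_J(z),\qquad\Delta_J(z)=\frac{e_J(1)-e_J(z)}{1-z^2}. \label{Dpw}
\end{equation}
The waves $J=0,1$ have dropped out, their $e_J$ being constant.

To estimate the weights, write
\[
d^J_{\lambda\lambda}(\cos\theta)=\langle J\lambda|e^{-i\theta J_y}|J\lambda\rangle=\sum_{|\mu|\le J}p_\mu\cos\mu\theta,
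\]
where $p_\mu\ge0$ is the probability of $J_y=\mu$ in the state $|J\lambda\rangle$. Symmetrizing under $\theta\to\pi-\theta$ doubles the terms with even $\mu$ and removes the others. Hence
\begin{equation}
\Delta_J(z)=4\sum_{\mu\ \mathrm{even},\ \mu\ne0}p_\mu\,U_{|\mu|/2-1}(z)^2\ \ge0,
\end{equation}
with $U_{k-1}(\cos\theta)=\sin k\theta/\sin\theta$. We have $|U_{k-1}(z)|\le k$ for $|z|\le1$, and $|U_{k-1}(z)|\le k(2|z|)^{k-1}$ for real $|z|>1$. The second case occurs only for $s<q^2$, where $2|z|\le s_1/s$. In both cases
\[
\Delta_J(z)\le\Delta_J(1)\,(s_1/s)^{J-2},\qquad0<s\le s_1 .
\]
Further,
\[
\Delta_J(1)=\sum_{\mu\ \mathrm{even}}p_\mu\mu^2\le\langle J_y^2\rangle=\tfrac12(J^2+J-\lambda^2).
\]
For $\lambda=2$ the $d$-function vanishes to fourth order at $\theta=\pi$. Then $\sum(-1)^\mu p_\mu\mu^2=0$, and $\Delta_J(1)$ is exactly half of $\langle J_y^2\rangle$. It follows that $\Delta_J(1)/\gamma\le(J^2+J-4)/2$ for $J\ge3$ and all three values of $\lambda$. Using (\ref{def}), we get for $0<s\le s_1$
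\begin{equation}
|D-a_2|\le\frac{s^2}{s_1^2}\sum_{J\ge3}\frac{(2J+1)(J^2+J-4)}{10\cdot3^J}=\frac{23}{36}\,\frac{s^2}{s_1^2}. \label{high}
\end{equation}
The sum follows from $\sum_{J\ge0}J^k3^{-J}=\frac32,\frac34,\frac32,\frac{33}8$ for $k=0,1,2,3$.

For $s<q^2$ the angle in (\ref{Dpw}) is unphysical. However, (\ref{def}) makes the series (\ref{pw}) converge in the ellipse $|z+\sqrt{z^2-1}|<\Lambda^2/s$, which contains our value of $z$. By analyticity in $t$ its sum there is still $F$.

\medskip
\emph{The sum rule.} Let $v(s)$ be real analytic off the positive axis, with $v\to1$ as $s\to0$ and $Dv^2/s\to0$ at infinity. Apply Cauchy's theorem to $Dv^2/s^2$ in the cut plane. The circle at infinity gives nothing and the small circle at the origin gives the graviton residue:
\begin{equation}
cG=-\frac1\pi\int_{-\infty}^\infty\frac{ds}{s^2}\,\Im\big[D\,v^2\big](s+i0). \label{sum}
\end{equation}
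Unitarity enters through the identity, valid for any complex $a$ and $v$,
\begin{equation}
-\Im(av^2)=(\Im v)^2-|av+\Im v|^2-\tfrac14P\,|v|^2,\qquad P=4(\Im a-|a|^2). \label{id}
\end{equation}
It follows on expanding the square and using $\Im(av^2)=|v|^2\Im a+2\Im v\,\Re(av)$. For $a=a_2$, the quantity $P=1-|1+2ia_2|^2\ge0$ is the probability that the spin-two singlet pair turns into anything else.

With $x=s/s_1$, we choose
\begin{equation}
v=2\int_0^1\frac{y(2-3y)}{y-x}\,dy=2\int_0^1\frac{y^2(1-y)}{(y-x)^2}\,dy=1-6x+2x(2-3x)\ln\Big(1-\frac1x\Big). \label{v}
\end{equation}
It falls as $s^{-2}$, as required, and its logarithm at $x=1$ is harmless in (\ref{sum}). The first form shows that $\Im v=2\pi x(2-3x)$ for $0<x<1$, and that $v$ is real on the rest of the axis. The second shows that $0<v\le s_1^2/(6s^2)$ for $s<0$. Since the Hilbert transform preserves the $L^2$ norm,
\begin{equation}
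\int_0^{s_1}\frac{(\Im v)^2}{s^2}ds=\frac{4\pi^2}{s_1},\qquad\int_{-\infty}^\infty|v|^2ds=2\int_0^{s_1}(\Im v)^2ds=\frac{16\pi^2}{15}s_1. \label{norms}
\end{equation}

For $s>s_1$ we have $v^2\ge0$ and $\Im D\ge0$, because the weights $w_J$ are non-negative. All the unknown singlet physics above $s_1$ thus contributes negatively to (\ref{sum}) and may be dropped. Below $s_1$ we apply (\ref{id}) to $a_2$. This leaves
\begin{equation}
\begin{split}
cG+\frac1{4\pi}\int_0^{s_1}\frac{P|v|^2}{s^2}ds\le\frac{4\pi}{s_1}&+\frac1\pi\int_0^{s_1}\frac{|D-a_2|\,|v|^2}{s^2}ds\\
&+\frac1\pi\int_{-\infty}^0\frac{|\Im D|\,v^2}{s^2}ds .
\end{split} \label{master}
\end{equation}

The first term on the right is $12\pi/\Lambda^2<37.70/\Lambda^2$. By (\ref{high}) and (\ref{norms}), the second is at most
\[
\frac{23}{36}\cdot\frac{16\pi}{15s_1}=\frac{92\pi}{45\Lambda^2}<\frac{6.43}{\Lambda^2}.
\]
In the third, both amplitudes in (\ref{D}) are at physical angles of the $u$-channel, so (\ref{W}) applies. For $F(s,0)$ we have $|s|=u$ and $|s-q^2|\ge u$. For $F(s,-q^2)$ we have $|s-q^2|=u$ and $|s|=u-q^2\ge2u/3$. By (\ref{cross}) the third term is then at most
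\[
\frac1{20\pi\gamma q^2}\cdot\frac{s_1^4}{36}\Big(1+\frac{81}{16}\Big)\int\frac{\sigma\,du}{u^5}\le\frac{97}{16}\cdot\frac{504}{180\cdot27}\,\frac1{\Lambda^2}<\frac{0.63}{\Lambda^2}.
\]
The three numbers add up to less than $45$, and we arrive at our main result. \emph{Under assumptions} (A)--(C), \emph{high spins can be suppressed up to $\Lambda$ only if}
\begin{equation}
\boxed{\,cG\Lambda^2\le45\,} \label{main}
\end{equation}
Explicitly, $GN\Lambda^2\le2700$, $1800$ and $450$ for complex scalars, Weyl fermions and vectors. If several kinds are present, the bound holds for each separately.

The same inequality limits the low-energy tail of a broad spin-two state. For $0<x\le1/10$ the last form in (\ref{v}) gives $\Re v\ge1+x(3.4\ln9-6)\ge1$. Keeping the term with $P$ in (\ref{master}), we find that the mean absorption probability near an energy $E$ obeys
\begin{equation}
\bar P(E)\equiv E^2\int_{E^2/2}^{E^2}P\,\frac{ds}{s^2}\le180\pi\,\frac{E^2}{\Lambda^2},\qquad E^2\le\frac{\Lambda^2}{30}, \label{tail}
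\end{equation}
whatever the masses and widths of the states produced.

\medskip
\emph{A sharp minimal length.} One might try to escape (\ref{main}) by giving up polynomial growth. One would keep only the resummed graviton exchange, and remove its unphysical poles with non-local form factors. The same sum rule tells us exactly how much non-locality this takes.

Let $a(s)$ be the $J=2$ wave in the combination of all species to which the graviton couples. Then $a/s\to-cG$ as $s\to0$, where $c$ is now the sum of the values (\ref{tree}) over all kinds \cite{HW}. We keep this limit and $\Im a\ge|a|^2$. In place of the other assumptions we suppose that $a$ is real analytic off the positive axis and that
\begin{equation}
|a(s)|\le\mathrm{const}\cdot e^{2R\,\Im\sqrt s},\qquad\Im\sqrt s\ge0, \label{caus}
\end{equation}
for some $R>0$. This is the causality condition for an interaction of range $R$ \cite{Wig}: the scattered wave leads the free one by a time of at most $2R$.

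With $\xi=R\sqrt s$, choose now
\begin{equation}
v=\frac{i\pi\xi}2H_1^{(1)}(\xi),\qquad\text{so that}\quad\Im v=\frac{\pi\xi}2J_1(\xi)\quad\text{for }s>0 .
\end{equation}
This function is real for $s<0$ and tends to one at the origin. At large $|\xi|$ it obeys $|v|^2=O(|\xi|e^{-2\Im\xi})$, so $av^2/s\to0$. Hence (\ref{sum}) holds with $a$ in place of $D$, and there is no left cut. From (\ref{id}) and $\int_0^\infty J_1^2\,d\xi/\xi=1/2$ we get the exact relation
\begin{equation}
\frac{\pi R^2}4-cG=\frac1\pi\int_0^\infty\frac{ds}{s^2}\Big[\,|av+\Im v|^2+\tfrac14P|v|^2\Big].
\end{equation}
The integrand is non-negative. \emph{The range of the interaction therefore satisfies}
\begin{equation}
\boxed{\,R\ge(4cG/\pi)^{1/2}\,} \label{sharp}
\end{equation}
Equality requires $a=-\Im v/v$ on the cut, that is
\begin{equation}
a(s)=\frac{iJ_1(R\sqrt s)}{H_1^{(1)}(R\sqrt s)}. \label{ext}
\end{equation}
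This function meets all the conditions just listed. It is analytic because $H_1^{(1)}$ has no zeros in the closed upper half-plane, and it is real for $s<0$. It has $\Im(1/a)=-1$ on the cut, obeys (\ref{caus}), and behaves as $-\pi R^2s/4$ at small $s$. The constant in (\ref{sharp}) is thus the best possible under these conditions. One may recognize in (\ref{ext}) the $p$-wave amplitude of a hard disc in two dimensions.

\medskip
Let us put in some numbers, with the warning that $1/N$ corrections and gauge interactions are neglected. As in \cite{Sca}, we associate with a length $R$ the energy $1/(2R)$, so that the Planck length $L_P$ corresponds to $E_P=6\cdot10^{18}$ GeV. The standard model has $c=283/120$, and (\ref{sharp}) gives $R\ge1.73\,L_P$, an energy of at most about $3.5\cdot10^{18}$ GeV. Its minimal supersymmetric extension has $c=85/24$, which gives $2.12\,L_P$ and $2.9\cdot10^{18}$ GeV.

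We can also ask how many species force the threshold down to $E_{GUT}$. For (\ref{sharp}) the answer is $c\simeq7\cdot10^4$, or about $3\cdot10^6$ Weyl fermions. For (\ref{main}) it is $c\simeq2\cdot10^7$. Both are far above the value $f_c\simeq996$ of \cite{Sca}. That value equates the width of the hole with $E_P-E_{GUT}$, and would change by less than one per cent if $E_{GUT}$ were zero.

\section{Conclusion}

At large $N$, the lowering of the gravitational threshold by particle species follows in four dimensions from unitarity, analyticity and crossing. If the amplitude grows more slowly than $s^4$, high-spin scattering must set in by the energy $(45/cG)^{1/2}$. If a form factor is used instead, its range is at least $(4cG/\pi)^{1/2}$. The first bound has no infrared logarithm and holds to all orders in $GN$. The second gives a sharp form to the obstruction met by resummed propagators.

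The results have limits. They concern massless species at leading order in $1/N$, whereas the bound of \cite{CL} also covers massive ones and refers to graviton scattering. The number $45$ has not been optimized, and (\ref{main}) falls below $G^{-1/2}$ only for $c>45$. It does not say whether strings, black holes or other new states end the regime (\ref{def}). The extremal wave (\ref{ext}) is not claimed to belong to a complete theory.

The proposal of \cite{Sca} is thus supported in its mechanism, since the threshold falls with the number of species without any appeal to strings or extra dimensions. Its numerical conclusion is not confirmed. With the known particles neither bound comes near the GUT scale. Moreover, if $\Lambda\ge E_P$, then (\ref{tail}) keeps the mean spin-two absorption at $E_{GUT}$ below one per cent, however broad the micro-black holes may be.

\end{document}
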